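\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\title[Renormalization by mollification]{Superharmonic Functions and Renormalized Solutions\\ with Orlicz Growth: A Proof by Mollification}
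\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chlebicka, Kim, Li, and Zhang that superharmonic functions and renormalized solutions coincide for elliptic equations with Orlicz growth and nonnegative measure data. No homogeneity of the operator is assumed.

The main step is a local estimate: on balls centered in $\{u<k\}$, the mean of the flux of a superharmonic function $u$ is controlled by the energy of $\min\{u,k\}$. The renormalized equation then follows by mollifying the test function. The argument uses neither Wolff potentials, nor balayage, nor an existence theorem for measure data. It also shows that polar sets have capacity zero and that superharmonic functions are quasicontinuous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objectives}
When $\mu$ is a nonnegative measure, solutions of
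\begin{equation}\label{eq:main}
-\DIV\cA(x,\nabla u)=\mu\quad\text{in }\Omega\subset\rn
\end{equation}
may have infinite energy. They can be defined through the comparison principle, as superharmonic functions, or through test functions of the form $h(u)\varphi$, as renormalized solutions. Chlebicka, Kim, Li, and Zhang \cite{CKLZ} proved that the two notions agree for strictly monotone operators with Orlicz growth.

The difficult half of this theorem is a chain rule. A superharmonic function and its Riesz measure satisfy $\int\cA(x,\nabla u)\cdot\nabla v\dx=\int v\dmu$ for smooth test functions $v$. This identity has to be extended to $v=h(u)\varphi$, although the flux $\cA(x,\nabla u)$ need not lie in the dual of the energy space and $\mu$ may charge sets of capacity zero. Our aim is to show that it suffices to mollify $v$, and to obtain in this way an elementary proof of the whole equivalence.

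\subsection{Historical remarks}
For equations with $p$-growth, superharmonic solutions of \eqref{eq:main} and their Wolff potential estimates are due to Kilpel\"ainen and Mal\'y \cite{KM92,KM94}; see \cite{HKM06} for the background. Renormalized solutions for general measures were introduced by Dal Maso, Murat, Orsina, and Prignet \cite{DMOP99}, following \cite{BBGGPV95,BG89}. The local equivalence of the two notions was discovered by Kilpel\"ainen, Kuusi, and Tuhola-Kujanp\"a\"a \cite{KKT11}. It is one of the ingredients in the recent uniqueness theory of De Filippis, Kuusi, and Mingione \cite{DKM26}. Li and Zhang \cite{LZ25} extended it to the sum of a $p$-Laplacian and a $q$-Laplacian, and \cite{CKLZ} treats general Orlicz growth.

The proofs in \cite{KKT11,LZ25,CKLZ} share one strategy. One constructs an auxiliary renormalized solution whose datum is a restriction of $\mu$, compares it with $u$ through two-sided Wolff potential estimates, and uses it to cut off the large values of $u$. In the Orlicz setting this draws on the existence theory of \cite{Chl23}, and on the potential estimates and the Hedberg--Wolff theorem of \cite{CGZG24}. The required fine properties of $u$ are obtained in \cite{CKLZ} from a theory of balayage and capacitary potentials. None of these tools is used below.

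\subsection{Main results}
Let $\Omega\subset\rn$, $n\geq2$, be open. Let $g:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, and suppose that $G(t)=\int_0^tg(\tau)\,\mathrm{d}\tau$ satisfies
\begin{equation}\label{eq:Gg}
pG(t)\leq tg(t)\leq qG(t)\quad\text{for }t\geq0,
\end{equation}
where $1<p\leq q<\infty$. Let $\cA:\Omega\times\rn\to\rn$ be a Carath\'eodory function such that, with constants $c_1,c_2>0$,
\begin{equation}\label{eq:A}
\cA(x,\xi)\cdot\xi\geq c_1G(|\xi|),\qquad|\cA(x,\xi)|\leq c_2g(|\xi|),
\end{equation}
and
\begin{equation}\label{eq:mon}
(\cA(x,\xi)-\cA(x,\zeta))\cdot(\xi-\zeta)>0\quad\text{for }\xi\neq\zeta.
\end{equation}
These are the structural assumptions of \cite{CKLZ}, and the four theorems below are the four main theorems of that paper. The function spaces, $\cA$-harmonic functions, and the capacity $C_G$ are recalled in Section~\ref{sec2}.

\begin{definition}
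We call $u:\Omega\to\R\cup\{\infty\}$ \emph{$\cA$-superharmonic}, and write $u\in\cS_\cA(\Omega)$, if it is lower semicontinuous, is not identically $\infty$ in any component of $\Omega$, and has the following property. Whenever $U\Subset\Omega$ is open, $H\in C(\overline U)$ is $\cA$-harmonic in $U$, and $H\leq u$ on $\partial U$, we have $H\leq u$ in $U$.
\end{definition}

\begin{definition}
A set $E$ is \emph{$\cA$-polar} if some function that is $\cA$-superharmonic in an open neighborhood of $E$ equals $\infty$ on $E$.
\end{definition}

The first two theorems describe the fine behavior of $\cA$-superharmonic functions.

\begin{theorem}\label{thm-polar}
If $E$ is $\cA$-polar, then $C_G(E)=0$.
\end{theorem}

\begin{theorem}\label{thm-qc}
All functions in $\cS_\cA(\Omega)$ are $G$-quasicontinuous.
\end{theorem}

Let $T_k(t)=\max\{-k,\min\{t,k\}\}$. If $u$ is finite a.e.\ and $T_k(u)\in W^{1,G}_{\rm loc}(\Omega)$ for all $k>0$, then $\nabla u$ denotes the generalized gradient, which equals $\nabla T_k(u)$ a.e.\ on $\{|u|<k\}$. We write $\mu=\mu_0+\mu_s$, where $\mu_0$ vanishes on Borel sets of $G$-capacity zero and $\mu_s$ is carried by such a set.

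\begin{definition}\label{def-ren}
Let $\mu$ be a nonnegative Radon measure on $\Omega$. A measurable, a.e.\ finite function $u$ is a \emph{renormalized solution} to \eqref{eq:main} if
\begin{equation}\label{eq:class}
T_k(u)\in W^{1,G}_{\rm loc}(\Omega)\ \text{ for all }k>0,\qquad g(|\nabla u|)\in L^1_{\rm loc}(\Omega),
\end{equation}
and if
\begin{equation}\label{eq:ren}
\int_\Omega\cA(x,\nabla u)\cdot\nabla(h(u)\varphi)\dx=\int_\Omega h(u)\varphi\dmu_0+h(\infty)\int_\Omega\varphi\dmu_s
\end{equation}
whenever $\varphi\in C_c^\infty(\Omega)$, $h\in W^{1,\infty}(\R)$, and $h'$ has compact support. Here $h(\infty)=\lim_{t\to\infty}h(t)$, and the $G$-quasicontinuous representative of $h(u)$ is used in the integral against $\mu_0$.
\end{definition}

Finiteness a.e.\ is tacit in \cite{CKLZ}. It makes the generalized gradient unique and excludes the constants $\pm\infty$.

\begin{theorem}\label{thm-ren-sup}
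A renormalized solution to \eqref{eq:main}, with $\mu$ a nonnegative Radon measure, agrees a.e.\ with a function in $\cS_\cA(\Omega)$.
\end{theorem}

Conversely, each $u\in\cS_\cA(\Omega)$ satisfies \eqref{eq:class} and has a \emph{Riesz measure} $\mu[u]$; see Lemma~\ref{lem-riesz}. This is the nonnegative Radon measure determined by
\begin{equation}\label{eq:riesz}
\int_\Omega\cA(x,\nabla u)\cdot\nabla\varphi\dx=\int_\Omega\varphi\dmu[u]\quad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}

\begin{theorem}\label{thm-sup-ren}
Each $u\in\cS_\cA(\Omega)$ is a renormalized solution to \eqref{eq:main} with $\mu=\mu[u]$. Moreover, $\mu_0$ and $\mu_s$ are the restrictions of $\mu$ to $\{u<\infty\}$ and $\{u=\infty\}$, respectively.
\end{theorem}

\subsection{Methods}
The only results about the equation that we quote are the two basic facts in Lemma~\ref{lem-basic}, which link superharmonic functions to supersolutions. Both are also quoted in \cite{CKLZ}. Beyond them, we use the inequalities of Sobolev, Poincar\'e, and John--Nirenberg, and standard properties of Sobolev spaces and capacity.

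\medskip
\noindent\textbf{Finding the superharmonic representative.}
Theorem~\ref{thm-ren-sup} follows from a De Giorgi lemma, Lemma~\ref{lem-DG}. Its test function is of the type introduced in \cite{KM94} and used in \cite{LZ25,CKLZ}. We iterate the integral of $1+g(|\nabla u|)$ over sublevel sets. This quantity is finite by definition, so no preliminary integrability theorem for $u$ is needed. Lower semicontinuity is deduced from the lemma in the manner of Kuusi \cite{Kuu09} and Liao \cite{Lia21}.

\medskip
\noindent\textbf{Fine properties.}
Lemma~\ref{lem-DG} and Moser's logarithmic estimate \cite{Mos61} give the weak Harnack inequality and an accompanying gradient bound. Such estimates are classical, see \cite{Tru67,Lin86,KM92} and, for Orlicz growth, \cite{Lie91}. We prove them in the scale-invariant form that we need. Theorems~\ref{thm-polar} and~\ref{thm-qc} then follow by testing the capacity with $\min\{u,k\}/k$, as is done for renormalized solutions in \cite{DMOP99}.

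\medskip
\noindent\textbf{Deriving the renormalized equation.}
The new ingredient is Proposition~\ref{prop-key}, which says that
\begin{equation*}
\fint_{B_r(x)}g(|\nabla u|)\dy\leq C\,(g\circ G^{-1})\left(\fint_{B_{8r}(x)}G(|\nabla\min\{u,k\}|)\dy\right)\quad\text{if }u(x)<k.
\end{equation*}
The left-hand side involves all of $u$, including its poles, and the right-hand side involves only a truncation. Thus, on $\{u<k\}$, the mollified flux behaves like the flux of a function with finite energy. If $h$ vanishes on $[k,\infty)$, this set carries the gradient of $h(u)\varphi$, and we can pass to the limit in the mollified equation. Renormalization by mollification is familiar from the work of DiPerna and Lions on transport equations \cite{DL89}. To our knowledge, this proof of Theorem~\ref{thm-sup-ren} is new also for the $p$-Laplacian.

\section{Preliminaries}\label{sec2}

The constants $c,C>0$ depend only on the \emph{data} $n,p,q,c_1,c_2$, unless stated otherwise. We write $n'=n/(n-1)$ and $u_k=\min\{u,k\}$. By $\omega_r$ we denote the standard radial mollifier supported in $\overline{B_r(0)}$, so that $0\leq\omega_r\leq Cr^{-n}$.

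\subsection{Growth functions and function spaces}
By \eqref{eq:Gg} we have $g(0)=0$, so $\cA(x,0)=0$. Moreover, for $L\geq1$,
\begin{equation}\label{eq:doubling}
L^pG(t)\leq G(Lt)\leq L^qG(t),\qquad\tfrac pqL^{p-1}g(t)\leq g(Lt)\leq\tfrac qpL^{q-1}g(t).
\end{equation}
Since $g$ is increasing, $g(a)Lb\leq g(a)a+g(Lb)Lb$. Hence
\begin{equation}\label{eq:young}
g(a)b\leq q\left(L^{-1}G(a)+L^{q-1}G(b)\right)\quad\text{for }a,b\geq0,\ L\geq1.
\end{equation}

The space $W^{1,G}(\Omega)$ consists of the weakly differentiable functions $f$ whose modular $\int_\Omega(G(|f|)+G(|\nabla f|))\dx$ is finite. It carries the Luxemburg norm. By \eqref{eq:doubling}, modular convergence and norm convergence agree, and the modular is at most the norm when the latter is at most $1$. If $f\in W^{1,G}(\rn)$, then $\omega_r*f\to f$ in norm.

Throughout the paper we use the notation
\begin{equation*}
\varepsilon:=\frac{p-1}{nq},\qquad\Phi(t):=\frac{G(t)}{t^{1+\varepsilon}},\qquad D(w):=\frac{G(|\nabla w|)}{w^{1+\varepsilon}}.
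\end{equation*}

\begin{lemma}\label{lem-alg}
Suppose that $g(1)=1$, $w\geq1$, and $L\geq1$. Then $1/q\leq\Phi(1)\leq1$ and, pointwise,
\begin{gather}
\Phi(1)\,w^{\varepsilon q(n-1)}\leq\Phi(w)\leq w^q,\label{eq:Phi0}\\
|\nabla\Phi(w)|\leq q\left(D(w)+\Phi(w)\right),\label{eq:Phi1}\\
1+g(|\nabla w|)\leq C\left(L^{-1}D(w)+L^{q-1}\Phi(w)^{n'}\right).\label{eq:Phi2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $\Phi(1)=G(1)$ follow from \eqref{eq:Gg}. So does \eqref{eq:Phi0}, since
\[
\varepsilon q(n-1)\leq p-1-\varepsilon\leq t\Phi'(t)/\Phi(t)\leq q.
\]
For \eqref{eq:Phi1}, use $0\leq\Phi'(t)\leq g(t)t^{-1-\varepsilon}$ and \eqref{eq:young} with $a=w$, $b=|\nabla w|$, $L=1$. For \eqref{eq:Phi2}, use \eqref{eq:young} with $a=|\nabla w|$, $b=w^{1+\varepsilon}$, and divide by $b$. By \eqref{eq:doubling} and \eqref{eq:Phi0}, we have $G(b)/b\leq w^{\varepsilon q}\Phi(w)\leq C\Phi(w)^{n'}$ and $1\leq C\Phi(w)^{n'}$.
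\end{proof}

\subsection{Supersolutions and superharmonic functions}
A function $u\in W^{1,G}_{\rm loc}(\Omega)$ is an \emph{$\cA$-supersolution} if $\int_\Omega\cA(x,\nabla u)\cdot\nabla\varphi\dx\geq0$ for all nonnegative $\varphi\in C_c^\infty(\Omega)$. It is \emph{$\cA$-harmonic} if it is continuous and equality always holds. By mollification, all nonnegative $\varphi\in W^{1,G}(\Omega)$ with compact support are then admissible.

The next lemma is \cite[Lemma~4.6 and Proposition~4.5]{CZG22}, applied locally to the $\cA$-superharmonic function $u_k$.

\begin{lemma}\label{lem-basic}
Let $u\in\cS_\cA(\Omega)$ and $k\in\R$. Then $u_k$ is an $\cA$-supersolution in $\Omega$. In each ball $B\Subset\Omega$, it is the pointwise limit of a nondecreasing sequence of continuous $\cA$-supersolutions in $B$.
\end{lemma}

\subsection{Capacity}
The \emph{$G$-capacity} of $E\subset\rn$ is
\[
C_G(E):=\inf\int_\rn\left(G(f)+G(|\nabla f|)\right)\dx,
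\]
where $f$ ranges over the nonnegative functions in $W^{1,G}(\rn)$ with $f\geq1$ in a neighborhood of $E$. It is monotone and countably subadditive \cite[Theorem~9]{BHH18}. A function on $\Omega$ is \emph{$G$-quasicontinuous} if there are open sets $U$ of arbitrarily small capacity such that its restriction to $\Omega\setminus U$ is finite and continuous.

Two further facts give meaning to \eqref{eq:ren}. A function in $W^{1,G}_{\rm loc}(\Omega)$ has a $G$-quasicontinuous representative, unique up to a set of capacity zero \cite[Theorem~17]{BHH18}. The decomposition $\mu=\mu_0+\mu_s$ exists and is unique \cite[Lemma~2.1]{FST91}.

\subsection{Renormalized supersolutions and rescaling}\label{ssec:scaling}
We call an a.e.\ finite function $u$ a \emph{renormalized supersolution} if \eqref{eq:class} holds and the left-hand side of \eqref{eq:ren} is nonnegative for all nonnegative $h$ and $\varphi$ as in Definition~\ref{def-ren}. This class contains the renormalized solutions with $\mu\geq0$, and also the $\cA$-supersolutions.

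A single operator need not be homogeneous, but our assumptions are invariant under scaling. This standard observation also appears in \cite[Section~4.3]{CKLZ}. Given $x_0\in\Omega$, $l\in\R$, and $r,d>0$, put
\begin{equation}\label{eq:scaling}
\hat u(y)=\frac{u(x_0+ry)-l}{rd},\qquad\hat\cA(y,\xi)=\frac{\cA(x_0+ry,\xi d)}{g(d)},\qquad\hat g(t)=\frac{g(td)}{g(d)}.
\end{equation}
Then $\hat g$, its primitive, and $\hat\cA$ satisfy \eqref{eq:Gg}--\eqref{eq:mon} with the same data, and $\hat g(1)=1$. If $u$ is a supersolution or a renormalized supersolution for $\cA$, then so is $\hat u$ for $\hat\cA$.

\section{Renormalized solutions are superharmonic}\label{sec3}

This section rests on the following De Giorgi lemma, which will also be used in the converse direction.

\begin{lemma}\label{lem-DG}
There is $\delta>0$, depending only on the data, with the following property. Let $u$ be a renormalized supersolution in $\Omega$, and let $B_{2r}\Subset\Omega$, $l\in\R$, and $d>0$. If
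\begin{equation}\label{eq:small}
\fint_{B_{2r}}\chi_{\{u<l\}}\left(1+\frac{g(|\nabla u|)}{g(d)}\right)\dx\leq\delta,
\end{equation}
then $u\geq l-rd$ a.e.\ in $B_r$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, we may assume that $l=0$ and $r=d=g(1)=1$. For $j\geq0$, set
\[
B^j=B_{1+2^{-j}},\qquad l_j=2^{-j}-1,\qquad E_j=B^j\cap\{u<l_j\},\qquad Y_j=\int_{E_j}(1+g(|\nabla u|))\dx.
\]
Then $|E_j|\leq Y_j\leq Y_0\leq\delta|B_2|\leq1$ if $\delta$ is small. Fix $j$, and let $w=1+(l_j-u)_+$ and $w_m=\min\{w,m\}$ for $m>1$. Choose a nonnegative $\eta\in C_c^\infty(B^j)$ with $\eta=1$ on $B^{j+1}$ and $|\nabla\eta|\leq C2^j$. The test function $(1-w_m^{-\varepsilon})\eta$ is admissible and vanishes outside $E_j$. By \eqref{eq:A}, it gives
\begin{equation}\label{eq:DG1}
\varepsilon c_1\int_{B^{j+1}}D(w_m)\dx\leq c_2\int_{E_j}g(|\nabla u|)|\nabla\eta|\dx\leq C2^jY_j.
\end{equation}

In $B^{j+1}$, the bounded nonnegative function $f=\Phi(w_m)-\Phi(1)$ vanishes outside $E_j$, and $|\nabla f|\leq q(D(w_m)+f+\chi_{E_j})$ by \eqref{eq:Phi1}. The Sobolev and H\"older inequalities yield
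\[
\|f\|_{L^{n'}(B^{j+1})}\leq C\int_{B^{j+1}}(|\nabla f|+f)\dx\leq C2^jY_j+C|E_j|^{1/n}\|f\|_{L^{n'}(B^{j+1})}.
\]
For small $\delta$ the last term can be absorbed. Letting $m\to\infty$ here and in \eqref{eq:DG1}, we obtain
\begin{equation}\label{eq:DG2}
\int_{B^{j+1}}D(w)\dx+\|\Phi(w)-\Phi(1)\|_{L^{n'}(B^{j+1})}\leq C2^jY_j.
\end{equation}

On $E_{j+1}$ we have $|\nabla w|=|\nabla u|$ and $w\geq1+2^{-j-1}$. There, \eqref{eq:Phi0} gives
\[
\Phi(w)-\Phi(1)\geq(1-w^{-\varepsilon})\Phi(w)\geq c2^{-j}\Phi(w).
\]
We integrate \eqref{eq:Phi2} over $E_{j+1}$ and use \eqref{eq:DG2} to get
\[
Y_{j+1}\leq C16^j\left(L^{-1}Y_j+L^{q-1}Y_j^{n'}\right)\quad\text{for all }L\geq1.
\]
Let $\kappa=(n'-1)/q$. Taking $L=Y_j^{-\kappa}$ when $Y_j>0$, we arrive at $Y_{j+1}\leq C16^jY_j^{1+\kappa}$. If $\delta$ is so small that $CY_0^\kappa\leq16^{-1/\kappa}$, then $Y_j\leq16^{-j/\kappa}Y_0$ by induction. Thus $|B_1\cap\{u<-1\}|\leq Y_j\to0$.
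\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ren-sup}]
Let $u$ be a renormalized solution, and define
\[
\tilde u(x)=\lim_{r\to0}\essinf_{B_r(x)}u,\qquad f_l=\chi_{\{u<l\}}\left(1+\frac{g(|\nabla u|)}{g(1)}\right).
\]
The function $\tilde u$ is lower semicontinuous. Since $f_l\to0$ in $L^1_{\rm loc}(\Omega)$ as $l\to-\infty$, Lemma~\ref{lem-DG} with $d=1$ shows that $u$ is locally essentially bounded below. Hence $\tilde u>-\infty$ and $u_k\in W^{1,G}_{\rm loc}(\Omega)$.

For a.e.\ $x$, we have $\fint_{B_r(x)}f_l\dy\to f_l(x)$ as $r\to0$ for every rational $l$. If $l<u(x)$, the limit is $0$, and Lemma~\ref{lem-DG} gives $\tilde u(x)\geq l$. If $l>u(x)$, the limit is positive, so $\tilde u(x)\leq l$. Therefore $\tilde u=u$ a.e.

Next, let $h_j(t)=\min\{1,j(k-t)_+\}$ and $0\leq\varphi\in C_c^\infty(\Omega)$. Since $h_j'\leq0$,
\[
0\leq\int_\Omega\cA(x,\nabla u)\cdot\nabla(h_j(u)\varphi)\dx\leq\int_\Omega h_j(u)\cA(x,\nabla u)\cdot\nabla\varphi\dx\to\int_\Omega\cA(x,\nabla u_k)\cdot\nabla\varphi\dx
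\]
as $j\to\infty$. Thus $u_k$ is an $\cA$-supersolution.

Finally, let $H\in C(\overline U)$ be $\cA$-harmonic in $U\Subset\Omega$, with $H\leq\tilde u$ on $\partial U$. Take $k>\max_{\overline U}H$ and $\sigma>0$. The function $v=(H-\sigma-u_k)_+$ vanishes a.e.\ outside $\{x\in\overline U:\tilde u\leq H-\sigma\}$, which is a compact subset of $U$. Using $v$ as a test function for $H$ and for $u_k$, we find
\[
\int_{\{v>0\}}(\cA(x,\nabla H)-\cA(x,\nabla u_k))\cdot(\nabla H-\nabla u_k)\dx\leq0.
\]
By \eqref{eq:mon}, $\nabla v=0$ a.e., and so $v=0$ a.e. Since $H$ is continuous, $\tilde u\geq H-\sigma$ everywhere in $U$. Letting $\sigma\to0$ shows that $\tilde u\in\cS_\cA(\Omega)$.
\end{proof}

\section{Local estimates and fine properties}\label{sec4}

We first prove two classical estimates for bounded supersolutions. From them we obtain Lebesgue points, the Riesz measure, and Theorems~\ref{thm-polar} and~\ref{thm-qc}.

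\subsection{Estimates for bounded supersolutions}
We use the John--Nirenberg inequality in the following form \cite[Theorem~7.21]{GT01}. Suppose that $f\in W^{1,1}(B_2)$ and that $\int_{B_2\cap B_\rho(y)}|\nabla f|\dx\leq K\rho^{n-1}$ for all balls $B_\rho(y)$. Then $\fint_{B_2}\exp(s|f-\bar f|)\dx\leq C(n)$ for some $s=s(n,K)\in(0,1)$, where $\bar f$ is the mean of $f$ over $B_2$.

\begin{proposition}\label{prop-harnack}
There is $s\in(0,1)$, depending only on the data, with the following property. Let $u\geq0$ be a bounded $\cA$-supersolution in $B_{4r}$, and let $d>0$ satisfy $\essinf_{B_r}u\leq rd$. Then
\begin{equation}\label{eq:harnack}
\fint_{B_{2r}}u^s\dx\leq C(rd)^s\qquad\text{and}\qquad\fint_{B_r}g(|\nabla u|)\dx\leq Cg(d).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:scaling}, we may assume that $r=d=g(1)=1$. Put $w=1+u$, so that $\essinf_{B_1}w\leq2$.

\emph{Step 1: a Caccioppoli inequality.}
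Let $B_{2\rho}(y)\subset B_4$, and choose $\eta\in C_c^\infty(B_{2\rho}(y))$ with $0\leq\eta\leq1$, $\eta=1$ on $B_\rho(y)$, and $|\nabla\eta|\leq2/\rho$. Let $N>q$, and let $\psi\in C^1([1,\infty))$ be positive with $-t\psi'(t)\geq\varepsilon\psi(t)$. Testing with $\psi(w)\eta^N$ gives
\[
\varepsilon c_1\int G(|\nabla w|)\frac{\psi(w)}w\eta^N\dx\leq2Nc_2\int_{\{\eta>0\}}g(|\nabla w|)\frac w{\rho\eta}\,\frac{\psi(w)}w\eta^N\dx.
\]
We apply \eqref{eq:young} with $b=w/(\rho\eta)$ and a large $L$, and absorb the gradient term. Since $G(b)\leq\eta^{-q}G(w/\rho)$, we get
\begin{equation}\label{eq:cacc}
\int G(|\nabla w|)\frac{\psi(w)}w\eta^N\dx\leq C_N\int G\Big(\frac w\rho\Big)\frac{\psi(w)}w\eta^{N-q}\dx,
\end{equation}
where $C_N$ depends only on $N$ and the data.

\emph{Step 2: the first estimate.}
The function $\psi(t)=t/G(t/\rho)$ satisfies $-t\psi'\geq(p-1)\psi$. With $N=q+1$, \eqref{eq:cacc} gives
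\begin{equation}\label{eq:log}
\fint_{B_\rho(y)}\frac{G(|\nabla w|)}{G(w/\rho)}\dx\leq C.
\end{equation}
As $a/b\leq1+G(a)/G(b)$, it follows that $\int_{B_\rho(y)}|\nabla\log w|\dx\leq C\rho^{n-1}$. This applies to $B_2$ itself and to all balls with center in $B_2$ and radius at most $1$. By the John--Nirenberg inequality, there is therefore a number $\lambda>0$ such that
\begin{equation}\label{eq:JN}
\fint_{B_2}\big((w/\lambda)^s+(\lambda/w)^s\big)\dx\leq C.
\end{equation}

It remains to bound $\lambda$. Let $t>0$. On $\{w<2t\}$ we have $G(w/2)\leq G(t)\leq tg(t)$. Hence \eqref{eq:young} with $b=t$, \eqref{eq:log} on $B_2$, and \eqref{eq:JN} give
\[
\fint_{B_2}\chi_{\{w<2t\}}\left(1+\frac{g(|\nabla w|)}{g(t)}\right)\dx\leq\frac CL+CL^{q-1}|B_2\cap\{w<2t\}|\leq\frac CL+CL^{q-1}\Big(\frac t\lambda\Big)^s.
\]
Choose first $L$ large, and then $t=c\lambda$ with $c$ small, so that the right-hand side is at most $\delta$. Lemma~\ref{lem-DG} with $l=2t$ and $d=t$ shows that $w\geq c\lambda$ a.e.\ in $B_1$. Thus $\lambda\leq2/c$, and \eqref{eq:JN} yields $\int_{B_2}w^s\dx\leq C$.

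\emph{Step 3: the second estimate.}
Let $\theta=s/(nq)$. We use \eqref{eq:cacc} with $B_\rho(y)=B_1$, $\psi(t)=t^{-\varepsilon}$, and $N=q/\theta$. It reads
\[
\int D(w)\eta^N\dx\leq CI,\quad\text{where }I=\int_{B_2}\Phi(w)\eta^{N-q}\dx<\infty.
\]
By \eqref{eq:Phi1} and the Sobolev inequality, $f=\Phi(w)\eta^N$ satisfies $\|f\|_{L^{n'}}\leq C\|\nabla f\|_{L^1}\leq CI$. Moreover, $\Phi(w)^{\theta n}\leq w^s$ by \eqref{eq:Phi0}. H\"older's inequality and Step~2 now give
\[
I=\int_{B_2}f^{1-\theta}\Phi(w)^\theta\dx\leq C\|f\|_{L^{n'}}^{1-\theta}\left(\int_{B_2}w^s\dx\right)^{1/n}\leq CI^{1-\theta}.
\]
Hence $I\leq C$, and so $\int_{B_1}(D(w)+\Phi(w)^{n'})\dx\leq C$. We conclude by \eqref{eq:Phi2} with $L=1$.
\end{proof}

\subsection{Lebesgue points and Riesz measures}

\begin{lemma}\label{lem-lebesgue}
If $u\in\cS_\cA(\Omega)$ and $k\in\R$, then
\[
\lim_{r\to0}\fint_{B_r(x)}|u_k-u_k(x)|\dy=0\quad\text{for every }x\in\Omega.
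\]
\end{lemma}

\begin{proof}
Let $a=u_k(x)$ and $\sigma>0$. By Lemma~\ref{lem-basic}, there are continuous $\cA$-supersolutions $v_i\nearrow u_k$ in a ball around $x$. Choose $i_0$ with $v_{i_0}(x)>a-\sigma$. For all small $r$ and all $i\geq i_0$, the function $v_i-a+\sigma$ is positive in $B_{4r}(x)$ and is at most $\sigma$ at $x$. We apply the first estimate in \eqref{eq:harnack} with $d=\sigma/r$ and let $i\to\infty$. This gives
\[
\fint_{B_{2r}(x)}|u_k-a|^s\dy\leq\sigma^s+\fint_{B_{2r}(x)}(u_k-a+\sigma)^s\dy\leq C\sigma^s.
\]
The claim follows because $\sigma$ is arbitrary and $u_k$ is bounded near $x$.
\end{proof}

\begin{lemma}\label{lem-riesz}
Each $u\in\cS_\cA(\Omega)$ is finite a.e.\ and satisfies \eqref{eq:class}. There is a unique nonnegative Radon measure $\mu[u]$ for which \eqref{eq:riesz} holds.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-basic} gives $T_k(u)\in W^{1,G}_{\rm loc}(\Omega)$. Suppose that $B_{4r}\Subset\Omega$ and $\essinf_{B_r}u<\infty$. For large $k$, Proposition~\ref{prop-harnack} applies to $u_k-\inf_{B_{4r}}u$ with $d$ independent of $k$. Letting $k\to\infty$, we see that $u$ is finite a.e.\ in $B_r$ and that $g(|\nabla u|)\in L^1(B_r)$.

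Consequently, $\Omega$ splits into two disjoint open sets. In the first, $u$ is finite a.e.\ and $g(|\nabla u|)$ is locally integrable. In the second, $u=\infty$ a.e., and hence everywhere by Lemma~\ref{lem-lebesgue}. The second set is a union of components of $\Omega$, so it is empty.

For $0\leq\varphi\in C_c^\infty(\Omega)$, dominated convergence and Lemma~\ref{lem-basic} give
\[
\int_\Omega\cA(x,\nabla u)\cdot\nabla\varphi\dx=\lim_{k\to\infty}\int_\Omega\cA(x,\nabla u_k)\cdot\nabla\varphi\dx\geq0.
\]
A nonnegative distribution is represented by a unique nonnegative Radon measure.
\end{proof}

\subsection{Polar sets and quasicontinuity}

\begin{proof}[Proof of Theorem~\ref{thm-polar}]
By countable subadditivity, it suffices to show that
\begin{equation}\label{eq:cap}
\lim_{k\to\infty}C_G(B\cap\{u>k\})=0
\end{equation}
for $u\in\cS_\cA(\Omega)$ and every ball $B\Subset\Omega$. Choose $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B$. After adding a constant, we may assume that $u\geq0$ on $\supp\eta$. Using $(k-u_k)\eta$ as a test function for $u_k$, we get
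\[
c_1\int_\Omega G(|\nabla u_k|)\eta\dx\leq c_2k\int_\Omega g(|\nabla u|)|\nabla\eta|\dx.
\]
The function $\eta u_k/k$ equals $1$ on the open set $B\cap\{u>k\}$. For $k\geq1$, it follows from \eqref{eq:doubling} that
\[
C_G(B\cap\{u>k\})\leq Ck^{1-p}\int_\Omega g(|\nabla u|)|\nabla\eta|\dx+C\int_{\supp\eta}G\Big((\eta+|\nabla\eta|)\frac{u_k}k\Big)\dx.
\]
Both terms tend to $0$, by Lemma~\ref{lem-riesz} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-qc}]
Let $u$, $B$, and $\eta$ be as above, and fix $k$. As $r\to0$, the smooth functions $\omega_r*(\eta u_k)$ converge to $\eta u_k$ in $W^{1,G}(\rn)$. By Lemma~\ref{lem-lebesgue}, they also converge at every point. Choose $r_j\to0$ so that $f_j=\omega_{r_j}*(\eta u_k)$ satisfies $\|f_{j+1}-f_j\|_{W^{1,G}(\rn)}\leq4^{-j}$.

The function $2^j|f_{j+1}-f_j|$ shows that the open set $V_j=\{|f_{j+1}-f_j|>2^{-j}\}$ has capacity at most $2^{-j}$. Outside $\bigcup_{j\geq J}V_j$, the sequence $f_j$ converges uniformly. Hence the restriction of $u$ to $B\setminus U$ is finite and continuous, where
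\[
U=B\cap\Big(\{u>k\}\cup\bigcup_{j\geq J}V_j\Big).
\]
By \eqref{eq:cap}, this open set has arbitrarily small capacity when $k$ and $J$ are large. To finish, cover $\Omega$ by countably many balls $B$ and take the union of the corresponding sets $U$.
\end{proof}

\section{Superharmonic functions satisfy the renormalized equation}\label{sec5}

We now prove the estimate announced in the introduction. Proposition~\ref{prop-harnack} bounds the flux in $B_r$ in terms of the difference between the infima of $u$ over $B_r$ and $B_{4r}$. If $u<k$ at the center, this difference depends only on $u_k$, and Lemma~\ref{lem-DG} controls it.

\begin{proposition}\label{prop-key}
Let $u\in\cS_\cA(\Omega)$, $B_{8r}=B_{8r}(x)\Subset\Omega$, and $u(x)<k$. If $d>0$ and $\fint_{B_{8r}}G(|\nabla u_k|)\dy\leq G(d)$, then
\[
\fint_{B_r}g(|\nabla u|)\dy\leq Cg(d).
\]
\end{proposition}

\begin{proof}
Let $l=\essinf_{B_r}u$. By Lemma~\ref{lem-lebesgue}, $l\leq u(x)<k$. Thus $(l-u_k)_+$ vanishes a.e.\ in $B_r$, and the Poincar\'e and Jensen inequalities give
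\[
\fint_{B_{8r}}(l-u_k)_+\dy\leq Cr\fint_{B_{8r}}|\nabla u_k|\dy\leq Crd.
\]
Also, $\fint_{B_{8r}}g(|\nabla u_k|)\dy\leq Cg(d)$, by \eqref{eq:young} with $b=d$. For $L\geq1$, Chebyshev's inequality and \eqref{eq:doubling} therefore yield
\[
\fint_{B_{8r}}\chi_{\{u_k<l-Lrd\}}\left(1+\frac{g(|\nabla u_k|)}{g(Ld)}\right)\dy\leq C\left(L^{-1}+L^{1-p}\right).
\]
Fix $L$, depending only on the data, so that the right-hand side is at most $\delta$. We apply Lemma~\ref{lem-DG} to $u_k$, with $4r$, $l-Lrd$, $Ld$ in place of $r$, $l$, $d$, and obtain
\[
u\geq u_k\geq l-5Lrd\quad\text{a.e.\ in }B_{4r}.
\]
For $m\geq k$, the function $u_m-l+5Lrd$ is thus a nonnegative bounded $\cA$-supersolution in $B_{4r}$. Its essential infimum over $B_r$ is $5Lrd$. By Proposition~\ref{prop-harnack},
\[
\fint_{B_r}g(|\nabla u_m|)\dy\leq Cg(5Ld)\leq Cg(d),
\]
and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sup-ren}]
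Write $\mu=\mu[u]$ and $F=\cA(\cdot,\nabla u)$. By Lemma~\ref{lem-riesz}, $u$ is finite a.e., \eqref{eq:class} holds, and $F$ is locally integrable.

\emph{Step 1: the chain rule.}
We claim that
\begin{equation}\label{eq:chain}
\int_\Omega F\cdot\nabla(h(u)\varphi)\dx=\int_\Omega h(u)\varphi\dmu
\end{equation}
for all $h$ and $\varphi$ as in Definition~\ref{def-ren}. Here $h(u)$ is defined at every point, with the value $h(\infty)$ on $\{u=\infty\}$. For constant $h$ this is \eqref{eq:riesz}. After subtracting $h(\infty)$, we may thus assume that $h=0$ on $[k,\infty)$ for some $k$.

The function $v=h(u)\varphi=h(u_k)\varphi$ is bounded, has compact support, and belongs to $W^{1,G}(\Omega)$. Its gradient vanishes a.e.\ outside $E=\{u<k\}\cap\supp\varphi$. For $8r<\dist(\supp\varphi,\partial\Omega)$, we insert $\omega_r*v$ in \eqref{eq:riesz} and use Fubini's theorem:
\begin{equation}\label{eq:moll}
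\int_\Omega\omega_r*v\dmu=\int_\Omega F\cdot(\omega_r*\nabla v)\dx=\int_E(\omega_r*F)\cdot\nabla v\dx.
\end{equation}
Let $r\to0$. Since $h$ is Lipschitz, Lemma~\ref{lem-lebesgue} shows that $\omega_r*v\to v$ at every point. These functions are uniformly bounded and supported in a fixed compact subset of $\Omega$. Hence the left-hand side of \eqref{eq:moll} tends to $\int_\Omega v\dmu$.

On the right-hand side, $\omega_r*F\to F$ a.e. For $x\in E$, set
\[
M_r(x)=1+\fint_{B_{8r}(x)}G(|\nabla u_k|)\dy.
\]
Proposition~\ref{prop-key} with $d=G^{-1}(M_r(x))$, followed by \eqref{eq:young}, gives
\[
|\omega_r*F|\,|\nabla v|\leq Cg\big(G^{-1}(M_r)\big)|\nabla v|\leq C\big(M_r+G(|\nabla v|)\big)\quad\text{a.e.\ in }E.
\]
As $G(|\nabla u_k|)\in L^1_{\rm loc}(\Omega)$, the functions $M_r$ converge in $L^1(E)$. By the generalized dominated convergence theorem, the right-hand side of \eqref{eq:moll} tends to $\int_EF\cdot\nabla v\dx$. This proves \eqref{eq:chain}.

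\emph{Step 2: the decomposition of $\mu$.}
Let $K\subset\Omega$ be compact with $C_G(K)=0$. Mollifying a minimizing sequence for $C_G(K)$ and multiplying by a fixed cutoff function, we obtain nonnegative $\varphi_j\in C_c^\infty(\Omega)$ with the following properties: they are supported in a fixed compact set $S\subset\Omega$, $\varphi_j\geq1$ on $K$, and $\int_\Omega G(|\nabla\varphi_j|)\dx\to0$.

Take $h(t)=\min\{1,(k-t)_+\}$ in \eqref{eq:chain}. Since $h'\leq0$ and $h(u)\leq\chi_{\{u<k\}}$, we deduce from \eqref{eq:A} and \eqref{eq:young} that
\begin{align*}
\mu(K\cap\{u\leq k-1\})&\leq\int_\Omega h(u)\varphi_j\dmu\leq\int_\Omega h(u)F\cdot\nabla\varphi_j\dx\\
&\leq\frac CL\int_SG(|\nabla u_k|)\dx+CL^{q-1}\int_\Omega G(|\nabla\varphi_j|)\dx.
\end{align*}
Letting $j\to\infty$, then $L\to\infty$, and then $k\to\infty$, we get $\mu(K\cap\{u<\infty\})=0$. By inner regularity, the restriction of $\mu$ to $\{u<\infty\}$ vanishes on all Borel sets of capacity zero. On the other hand, $C_G(\{u=\infty\})=0$ by Theorem~\ref{thm-polar}. Hence $\mu_0$ and $\mu_s$ are the restrictions of $\mu$ to $\{u<\infty\}$ and $\{u=\infty\}$, and
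\[
\int_\Omega h(u)\varphi\dmu=\int_\Omega h(u)\varphi\dmu_0+h(\infty)\int_\Omega\varphi\dmu_s
\]
for all admissible $h$ and $\varphi$. By Theorem~\ref{thm-qc}, the pointwise defined function $h(u)$ is $G$-quasicontinuous. Therefore \eqref{eq:chain} is precisely \eqref{eq:ren}.
\end{proof}

\end{document}
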